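\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\oH}{\mathring{\mathrm H}^1}
\newcommand{\ii}{\mathrm i}
\newcommand{\bc}{\mathbf c}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
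\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Singular Toda system on surfaces with boundary]
{A Short Proof of Existence for the Singular Toda System\\ on Surfaces with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Jevnikar and Moon proved that the singular $SU(3)$ Toda system with a linear term and Neumann conditions is solvable, for all non-critical parameters, on a compact surface with at least two boundary components. We give a short proof of this theorem and of the compactness theorem behind it. Existence follows from a single linking with a set of vanishing moments, on which Jensen's inequality bounds the energy from below. Compactness follows from the holonomy of a connection with small curvature. Barycenter retractions, joins, improved Moser--Trudinger inequalities and the classification of entire solutions are not needed.
\end{abstract}

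\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a compact connected surface of area one with smooth nonempty boundary. The subject of this note is the singular $SU(3)$ Toda system
\begin{equation}\label{eq:orig}
-\Delta_g v_i+\beta v_i=\sum_{j=1}^2a_{ij}\rho_j\Big(\frac{h_je^{v_j}}{\int_\Sigma h_je^{v_j}}-1\Big)-\sum_{p\in\cQ}\varrho(p)\gamma_i(p)(\delta_p-1),\qquad i=1,2,
\end{equation}
with homogeneous Neumann conditions. The data are the Cartan matrix $A=(a_{ij})=\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$, numbers $\rho_i>0$ and $\beta\in\R$, smooth functions $h_i>0$, and a finite set $\cQ\subset\Sigma$ with weights $\gamma_i(p)>-1$. We put $\gamma_i=0$ off $\cQ$. The function $\varrho$ equals $4\pi$ in the interior and $2\pi$ on $\pa\Sigma$.

Let $\oH$ be the space of $H^1$ functions of mean zero. \emph{Throughout, $-\beta$ is not a Neumann eigenvalue of $-\Delta_g$ on $\oH$.} For a finite measure $\nu$, let $G\nu$ be the mean-zero Neumann solution of $(-\Delta_g+\beta)G\nu=\nu-\nu(\Sigma)$, and write $G(\cdot,y)=G\delta_y$. With
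\[
u_i=v_i+\sum_{p\in\cQ}\varrho(p)\gamma_i(p)G(\cdot,p),\qquad V_i=h_ie^{v_i-u_i},\qquad Z_i(u)=\int_\Sigma V_ie^{u_i},
\]
the weights $V_i$ depend only on the data, and \eqref{eq:orig} becomes
\begin{equation}\label{eq:toda}
-\Delta_gu_i+\beta u_i=\sum_{j=1}^2a_{ij}\rho_j\Big(\frac{V_je^{u_j}}{Z_j(u)}-1\Big)\ \text{ in }\Sigma,\qquad \pa_{\mathbf n}u_i=0\ \text{ on }\pa\Sigma .
\end{equation}
Its solutions in $\cH=\oH\times\oH$ are the critical points of
\[
J_\rho(u)=\mathfrak q(u)-\sum_i\rho_i\log Z_i(u),\qquad \mathfrak q(u)=\frac12\sum_{i,j}a^{ij}q(u_i,u_j),
\]
where $(a^{ij})=A^{-1}$ and $q(v,w)=\int_\Sigma(\langle\nabla v,\nabla w\rangle+\beta vw)$.

On closed surfaces with $\beta=0$ and no singularities, Jost and Wang \cite{JW1} found the range in which $J_\rho$ is bounded below. Beyond that range, solutions were obtained in \cite{MN,MR} by min-max methods of the type developed in \cite{DM}. Battaglia, Jevnikar, Malchiodi and Ruiz \cite{BJMR} treated all non-critical parameters in positive genus, with nonnegative weights, by attaching the two components to two disjoint curves. Hu, Jevnikar and Moon \cite{HJM} carried this scheme over to \eqref{eq:toda}, handling the negative directions of $q$ as in \cite{Bat}. More recently, the Leray--Schauder degree was computed in \cite{LLWYZ} for closed surfaces and in \cite{HWZ} for \eqref{eq:toda}. These much longer arguments give solutions where the degree is nonzero, which for noninteger weights need not be the case.

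The critical parameters are defined as follows. Given $\alpha\in(-1,\infty)^2$, put $\mu_i=1+\alpha_i$, $\mu=\mu_1+\mu_2$ and
\[
\cE_\alpha=\{m\in[0,\infty)^2:\ m_1^2-m_1m_2+m_2^2=\mu_1m_1+\mu_2m_2\}.
\]
Let $\Lambda_\alpha$ be the smallest subset of $\cE_\alpha$ that contains
\[
(0,0),\quad(\mu_1,0),\quad(0,\mu_2),\quad(\mu_1,\mu),\quad(\mu,\mu_2),\quad(\mu,\mu)
\]
and obeys the rule
\begin{equation}\label{eq:rule}
m'\in\Lambda_\alpha,\quad m\in\cE_\alpha,\quad m\ge m',\quad m_i-m_i'\in\Z\text{ for some }i\quad\Longrightarrow\quad m\in\Lambda_\alpha .
\end{equation}
With $\gamma=(\gamma_1,\gamma_2)$, set
\[
\Gamma_i=\Big\{2\pi k+\sum_{p\in\cQ}\varrho(p)m_i(p):\ k\in\N_0,\ m(p)\in\Lambda_{\gamma(p)}\Big\},\qquad
\Gamma=\{\rho:\ \rho_1\in\Gamma_1\text{ or }\rho_2\in\Gamma_2\}.
\]
This is the critical set of \cite{HJM}. We prove both theorems of that paper in full.

\begin{theorem}\label{thm:cpt}
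Let $u^n\in\cH$ solve \eqref{eq:toda} with parameters $\rho^n\to\rho\in\R^2_{>0}\setminus\Gamma$. Then a subsequence converges in $\cH$ to a solution with parameter $\rho$. In particular, the solutions with parameters in a compact subset of $\R^2_{>0}\setminus\Gamma$ form a compact set.
\end{theorem}

\begin{theorem}\label{thm:main}
Assume that $\pa\Sigma$ has at least two components, that $\cQ\cap\pa\Sigma=\emptyset$, and that $\gamma_1,\gamma_2\ge0$. Then \eqref{eq:toda} has a solution for every $\rho\in\R^2_{>0}\setminus\Gamma$.
\end{theorem}

In \cite{HJM}, localized and improved Moser--Trudinger inequalities are used to retract low sublevels onto barycenter spaces. The sublevels are then mapped to a join of four factors, and a composite map is shown to be homotopic to the identity. We do not describe the sublevels at all. We fix one map $P:\Sigma\to\bS^1$ and ask that the first $K_i=\lfloor\rho_i/2\pi\rfloor$ moments of $P$ against $V_ie^{u_i}$ vanish. Then a small ball carries hardly more than the fraction $1/(K_i+1)$ of the mass. In the dual form of $J_\rho$ the coupling term has a favorable sign, so this bound and Jensen's inequality control $J_\rho$ from below. Brouwer's degree does the rest.

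Moments on a circle, and their use as coordinates on the barycenters of $\bS^1$ in a min-max argument, are due to Bartolucci and Malchiodi \cite{BaM}, who studied a scalar equation; see also \cite{CH}. The duality is that of Shafrir and Wolansky \cite{SW}. The simplification comes from combining the two: duality needs a bound on the mass of every small ball, and the moments supply exactly that. The test functions are essentially those of \cite{BJMR,HJM}.

For Theorem \ref{thm:cpt} one needs to know that local masses lie in $\Lambda_\alpha$. Lin, Wei and Zhang \cite{LWZ} proved this for $C^3$ coefficients by selecting and grouping bubbles; see also \cite{LWYZ}. After reflection our coefficients are only Lipschitz, a case treated in \cite[Proposition 2.1]{HWZ}. We include a direct proof, and claim no novelty for the statement or for the ideas behind it. The flat connection and its holonomy appear in \cite{JW2,JLW}. Nie \cite{Nie} compares an inner with an outer circle by means of holomorphic invariants. The congruences of Lemma \ref{lem:neck} and a multiscale statement like Proposition \ref{prop:mass} are in \cite[Section 2.1]{LLWYZ} for smooth bounded forcing terms. The symmetrization argument comes from \cite{OS}, and the fact that one component concentrates completely from \cite{BMa}.

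We use without proof only linear elliptic theory, isothermal coordinates, Trudinger's embedding, Brouwer's degree, and a theorem of Carath\'eodory stated in Section \ref{sec:3}. Section \ref{sec:2} proves Theorem \ref{thm:cpt}, Section \ref{sec:3} constructs the linking, and Section \ref{sec:4} proves Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Notations.} We write $d$ for the distance and $U_r(x)$ for open balls, in $\Sigma$ or in $\R^2$, and $B_r=U_r(0)\subset\R^2$. Inequalities between pairs are componentwise. For a measure or density $\nu$ we set
\[
I\nu(x)=\frac1\pi\int\log^+\frac1{d(x,y)}\,d\nu(y),\qquad\text{and in }\R^2\qquad N\nu(x)=-\frac1{2\pi}\int\log|x-y|\,d\nu(y).
\]
Weak convergence of measures is tested on compactly supported continuous functions. Subsequences are not relabeled, and $C$ denotes varying positive constants.

\section{Blow-up analysis}\label{sec:2}

We start with the estimate of Brezis and Merle \cite{BM}.

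\begin{lemma}\label{lem:BM}
Let $\nu$ be a positive measure on $\Sigma$ or $\R^2$ of mass at most $C_0$. If $\nu(U_{2r}(x_0))\le\theta<2\pi$, then $\int_{U_r(x_0)}e^{I\nu}\le C(C_0,r,\theta)$. Consequently, if positive measures $\nu^n$ of bounded mass converge weakly to a measure with no atom at $x_0$, then for each $s<\infty$ the functions $e^{I\nu^n}$, $n$ large, are bounded in $L^s$ near $x_0$.
\end{lemma}

\begin{proof}
On $U_r(x_0)$, the part of $\nu$ outside $U_{2r}(x_0)$ contributes a bounded amount to $I\nu$. If the remaining part is nonzero, normalize it to a probability measure $\nu'$. Jensen's inequality gives
$e^{I\nu(x)}\le C\int\max\{1,d(x,y)^{-\theta/\pi}\}\,d\nu'(y)$.
Integrate in $x$, using $\theta/\pi<2$. For the last assertion, apply this to $s\nu^n$ with $r$ small.
\end{proof}

At each $p\in\Sigma$ fix an isothermal chart with $p=0$ that contains no point of $\cQ\setminus\{p\}$. Its image is $B_2$, or $B_2\cap\{x_2\ge0\}$ if $p\in\pa\Sigma$ (see \cite{YZ}), and $g=e^\phi|dx|^2$. In the boundary case we extend functions evenly in $x_2$. For a measure $\nu$ on $\Sigma$, let $\tilde\nu$ be its image in the chart, plus the mirror image in the boundary case, restricted to $B_1$.

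\begin{lemma}\label{lem:green}
In each chart, $\|G\nu-N\tilde\nu\|_{C^1(B_{1/2})}\le C|\nu|(\Sigma)$. Moreover, $V_i=|x|^{2\gamma_i(p)}e^{w}$ on $B_{1/2}$ with $w$ Lipschitz, and
\begin{equation}\label{eq:green}
-C\le G(x,y)\le\frac1\pi\log^+\frac1{d(x,y)}+C\qquad\text{on }\Sigma\times\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
The operator $G$ maps $L^{4/3}$ boundedly into $W^{2,4/3}\subset C^0$. By duality, $\|G\nu\|_{L^4}\le C|\nu|(\Sigma)$. In $B_1$ we have $-\Delta G\nu=\tilde\nu-e^\phi(\beta G\nu+\nu(\Sigma))$; in the boundary case this follows from the Neumann condition. Thus $G\nu-N\tilde\nu$ and its Laplacian are bounded in $L^4(B_1)$ by $C|\nu|(\Sigma)$, and interior estimates give the first claim. The others follow by taking $\nu=\delta_y$ and using finitely many charts. Note that $\tilde\delta_p=4\pi\varrho(p)^{-1}\delta_0$, and that the mirror image of $y$ is no closer than $y$ to a point of the upper half-plane.
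\end{proof}

This leads to the following local setting. Consider pairs $f^n=(f^n_1,f^n_2)$ of nonnegative compactly supported functions on $\R^2$, each lying in some $L^s$ with $s>1$. We call $(f^n)$ an \emph{$\alpha$-sequence} if it is bounded in $L^1$ and, on a fixed disc $B_{r_0}$,
\begin{equation}\label{eq:local}
f^n_i=|x|^{2\alpha_i}\exp\Big(w^n_i+\sum_ja_{ij}Nf^n_j\Big),\qquad \|\nabla w^n_i\|_{L^\infty}\le C.
\end{equation}
Here $Nf^n_j$ is continuous. Away from $0$, elliptic regularity shows that $f_j^n$ is locally Lipschitz and $Nf^n_j$ is $C^2$ in $B_{r_0}$. If $s_n\to0$, the \emph{dilations} $s_n^2f^n(s_n\,\cdot)$ satisfy \eqref{eq:local} on $B_{r_0/s_n}$ with $|\nabla w^n_i|\le Cs_n$. When recentered at a point $y\ne0$, they form a $(0,0)$-sequence.

Put $m^n(r)=\frac1{4\pi}\int_{B_r}f^n\in\R^2$. We call $m$ a \emph{neck value} if, along a subsequence, there are $r_n\to0$ such that $m^n(Rr_n)\to m$ for every $R>0$. Define $\eta\in\R^3$ by $\eta_0+\eta_1+\eta_2=0$ and $\eta_{j-1}-\eta_j=\mu_j$, and set
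\[
b(m)=(b_0,b_1,b_2)=(\eta_0-m_1,\ \eta_1+m_1-m_2,\ \eta_2+m_2).
\]
Then $b_{j-1}-b_j=\mu_j-(Am)_j$, and the equation of $\cE_\alpha$ says that $b(m)$ and $\eta$ have the same Euclidean length.

\begin{lemma}\label{lem:neck}
Every neck value $m$ lies in $\cE_\alpha$ and satisfies $m_i\in\{0,\mu_i,\mu\}+\Z$ for $i=1,2$.
\end{lemma}

\begin{proof}
\emph{Step 1. The ellipse.} Dilate by $r_n$, so that $f^n\rightharpoonup4\pi m\,\delta_0$ and $\nabla w_i^n\to0$ uniformly. Let $Y(x)=\chi(x)x$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Expanding $\sum_i\int\dv(f^n_iY)=0$ and symmetrizing, we get
\[
\sum_i\int f^n_i\,(\dv Y+2\alpha_i\chi+Y\cdot\nabla w^n_i)=\frac1{4\pi}\sum_{i,j}a_{ij}\iint k(x,y)f^n_i(x)f^n_j(y)\,dx\,dy,
\]
where $k(x,y)=(Y(x)-Y(y))\cdot(x-y)/|x-y|^2$. The computation is legitimate because $|x|f^n_i$ and $|x|^{-1}*f^n_j$ are locally square integrable. The kernel $k$ is bounded, equals $1$ near the origin and tends to $0$ at infinity. In the limit, $2\sum_i\mu_im_i=\sum_{i,j}a_{ij}m_im_j$, that is, $m\in\cE_\alpha$.

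\emph{Step 2. The congruences.} Return to the undilated sequence and drop the index $n$; constants will not depend on it. Write $x=e^{t+\ii\theta}$ and put
\[
\omega_j=|x|f_j^{1/2},\qquad \Omega(t)=\int_0^{2\pi}(\omega_1^2+\omega_2^2)\,d\theta,\qquad\text{so that }\ \Omega(t)\,dt\ \text{ has bounded mass}.
\]
Consider the matrices
\[
D=t\diag\eta+\tfrac12\diag(Nf_1,\,Nf_2-Nf_1,\,-Nf_2),\qquad
W_\pm=\frac12\begin{pmatrix}0&\omega_1&0\\ \pm\omega_1&0&\omega_2\\0&\pm\omega_2&0\end{pmatrix}.
\]
Since $-\Delta Nf_j=f_j$, we have
\[
D_{tt}+D_{\theta\theta}=-\tfrac12\diag(\omega_1^2,\,\omega_2^2-\omega_1^2,\,-\omega_2^2)=[W_+,W_-].
\]
By \eqref{eq:local}, the successive differences of the diagonal entries of $D$ are $\log\omega_j-\frac12w_j$. Hence
\[
\pa W_\pm=[\pa D,W_\mp]+O\big(e^t(\omega_1+\omega_2)\big)\qquad\text{for }\pa=\pa_t,\ \pa_\theta .
\]
The matrices $\cA=\ii(D_t+W_+)$ and $\cB=-\ii D_\theta-W_-$ are locally Lipschitz and lie in $\mathfrak{su}(3)$. By the last two displays, their curvature $F=\cA_t-\cB_\theta+[\cA,\cB]$ is
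\[
F=\ii\big(\pa_tW_+-[D_t,W_-]\big)+\big(\pa_\theta W_--[D_\theta,W_+]\big)=O\big(e^t(\omega_1+\omega_2)\big).
\]

Let $T(t,\theta)\in SU(3)$ solve $T_\theta=\cA T$ with $T(t,0)=\mathrm{Id}$, and let $H(t)=T(t,2\pi)$. Then $H$ is locally Lipschitz. For almost every $t$, Duhamel's formula and the identity $(T^{-1}\cB T)_\theta=T^{-1}(\cB_\theta-[\cA,\cB])T$ give
\[
H'=H\int_0^{2\pi}T^{-1}\cA_tT\,d\theta=H\int_0^{2\pi}T^{-1}FT\,d\theta+[\cB(t,0),H].
\]
Thus $|(\tr H)'|\le Ce^t\Omega^{1/2}$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:hol1}
|\tr H(t)-\tr H(t')|\le Ce^t\qquad\text{for }t'<t<\log r_0 .
\end{equation}
Next, the divergence theorem gives $\int_0^{2\pi}D_t\,d\theta=2\pi\diag b(m^n(e^t))$. Deleting $W_+$ from $\cA$ changes the unitary matrix $H(t)$ by at most $C\int_0^{2\pi}(\omega_1+\omega_2)\,d\theta$. Writing $\tau(m)=\sum_ke^{2\pi\ii b_k(m)}$, we obtain
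\begin{equation}\label{eq:hol2}
|\tr H(t)-\tau(m^n(e^t))|\le C\,\Omega(t)^{1/2}.
\end{equation}
For fixed $n$, let $t'\to-\infty$ along a sequence on which $\Omega(t')\to0$. Then \eqref{eq:hol1} and \eqref{eq:hol2} give
\[
|\tau(m^n(e^t))-\tau(0)|\le C\big(e^t+\Omega(t)^{1/2}\big).
\]
As $m$ is a neck value, there are $t_n\in[\log r_n,\log r_n+1]$ with $\Omega^n(t_n)\to0$. Therefore $\tau(m)=\tau(0)$.

A matrix in $SU(3)$ with trace $\tau$ has characteristic polynomial $z^3-\tau z^2+\bar\tau z-1$. So $b(m)$ is a permutation of $\eta$ modulo $\Z^3$. Since $m_1=\eta_0-b_0$ and $m_2=b_2-\eta_2$, the congruences follow.
\end{proof}

Let $\ell^n_i(t)$ be the mean of $\log(|x|^2f^n_i)$ over the circle $|x|=e^t$. By \eqref{eq:local} and Jensen's inequality,
\begin{equation}\label{eq:ell}
(\ell^n_i)'(t)=2\big(\mu_i-(Am^n(e^t))_i\big)+O(e^t),\qquad\int_{-\infty}^{\log r_0}e^{\ell^n_i}\,dt\le C.
\end{equation}

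\begin{lemma}\label{lem:scale}
Let $0<s_n\le r_0/2$, and suppose that $\hat f^n=s_n^2f^n(s_n\,\cdot)\rightharpoonup4\pi\nu$. Put $m^-=\nu(\{0\})$ and $m^+=\nu(\R^2)$.
\begin{itemize}
\item[(a)] $m^-$ is a neck value of $(f^n)$. If $s_n\to0$, so is $m^+$.
\item[(b)] If $\ell^n_i(\log s_n)\ge-C$, then $(Am^-)_i\le\mu_i$. If moreover $s_n\to0$, then $(Am^+)_i\ge\mu_i$.
\item[(c)] If $\ell^n_i(\log s_n)\to-\infty$ and $s_n\to0$, then $m^+_i-m^-_i\in\N_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take radii $\delta_k,\delta_k'\to0$ of circles not charged by $\nu$, with $\delta_k/\delta'_k\to0$. Choose $n_k$ so large that $m^{n_k}(s_{n_k}\delta)$ is within $1/k$ of $\nu(B_\delta)$ for $\delta=\delta_k,\delta_k'$. The radii $s_{n_k}(\delta_k\delta_k')^{1/2}$ exhibit $m^-$ as a neck value. For $m^+$, let $\delta_k,\delta'_k\to\infty$ instead, and require also $s_{n_k}\delta_k'<1/k$.

(b) By \eqref{eq:ell} and Fatou's lemma, the function
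\[
t\mapsto\exp\Big(2\int_0^t\big(\mu_i-(A\nu(B_{e^s}))_i\big)\,ds\Big)
\]
is integrable on $(-\infty,0)$, and on all of $\R$ if $s_n\to0$. Since $\nu(B_{e^s})\to m^\pm$ as $s\to\pm\infty$, both inequalities follow.

(c) Recenter $\hat f^n$ at a point $y\neq0$. Part (a), with a constant scale, and Lemma \ref{lem:neck} for $\alpha=(0,0)$ give $\nu(\{y\})\in\N_0^2$. In particular $\nu$ has finitely many atoms. The mean of $\log|\cdot-z|$ over the unit circle is $\log^+|z|$, and
\[
\big|\log|x-z|-\log^+|z|\big|\le\log^+\frac1{|x-z|}+\log(1+|x|).
\]
So \eqref{eq:local} gives, on compact subsets of $\R^2\setminus\{0\}$,
\[
\log\hat f^n_i\le\ell^n_i(\log s_n)+I(\hat f^n_1+\hat f^n_2)+C.
\]
By Lemma \ref{lem:BM}, $\hat f^n_i\to0$ in $L^1$ near every $y\ne0$ that is not an atom of $\nu$. Thus $\nu_i$ is purely atomic, and $m^+_i-m^-_i$ is a sum of nonnegative integers.
\end{proof}

\begin{proposition}\label{prop:mass}
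Every neck value of an $\alpha$-sequence belongs to $\Lambda_\alpha$.
\end{proposition}

\begin{proof}
Write $|m|=m_1+m_2$. By Lemma \ref{lem:neck} there are finitely many neck values, so we may argue by induction on $|m|$. Fix $\varepsilon>0$ smaller than every gap between the numbers $|m|$ that occur, with $0$ included.

Let $m\ne0$ be a neck value with radii $r_n$. Choose $s_n<r_n$ with $|m^n(s_n)|=|m|-\varepsilon$, and apply Lemma \ref{lem:scale} along a subsequence. Then
\[
m^-\le m^+\le m\qquad\text{and}\qquad|m^-|\le|m|-\varepsilon\le|m^+|.
\]
Hence $m^+=m$ by the choice of $\varepsilon$, and $m^-\in\Lambda_\alpha$ by induction. If (c) applies to some $i$ along a subsequence, then \eqref{eq:rule} gives $m\in\Lambda_\alpha$.

Otherwise (b) applies to both indices, so $b=b(m)$ satisfies $b_0\le b_1\le b_2$, whereas $\eta_2<\eta_1<\eta_0$. The two triples have the same sum and the same sum of squares. Thus the cubics $\prod_k(z-b_k)$ and $\prod_k(z-\eta_k)$ differ by a constant. Their common critical points lie in $[b_0,b_2]$, one on each side of $\eta_1$, so $b_0<\eta_1<b_2$. According to the sign of the constant, we also have $b_0\le\eta_2$ or $b_2\ge\eta_0$. In terms of $m$,
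\[
m_1>\mu_1,\qquad m_2>\mu_2,\qquad\max\{m_1,m_2\}\ge\mu.
\]
By symmetry we may assume $m_1\ge\mu$. Then $m$ dominates each of $(0,0)$, $(\mu_1,0)$ and $(\mu,\mu_2)$. By Lemma \ref{lem:neck}, $m_1$ differs by an integer from the first coordinate of one of them. Again \eqref{eq:rule} gives $m\in\Lambda_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}]
Put $Z^n_i=Z_i(u^n)$ and $\nu^n_i=\rho^n_iV_ie^{u^n_i}dv_g/Z^n_i$, so that $u^n_i=\sum_ja_{ij}G\nu^n_j$. By Jensen's inequality, $Z_i^n\ge1/C$. We may assume that $\nu^n\rightharpoonup\nu$.

Fix $p\in\Sigma$. By Lemma \ref{lem:green} and Trudinger's embedding, the densities of $\tilde\nu^n$ in the chart at $p$ form a $\gamma(p)$-sequence on $B_{1/2}$, and $\ell^n_i(\log\frac14)=-\log Z^n_i+O(1)$. Lemma \ref{lem:scale}(a) with $s_n=\frac14$ shows that $m(p):=\nu(\{p\})/\varrho(p)$ is a neck value. Hence $m(p)\in\Lambda_{\gamma(p)}$, and $m(p)\in\N_0^2$ if $p\notin\cQ$. So the set $S$ of atoms of $\nu$ is finite.

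By \eqref{eq:green}, $|u^n_i|\le2I(\nu^n_1+\nu^n_2)+C$. Each $V_i$ is integrable to some power larger than one. Lemma \ref{lem:BM} and H\"older's inequality therefore give $s>1$ such that $V_ie^{u^n_i}$ is bounded in $L^s_{\rm loc}(\Sigma\setminus S)$.

If $Z^n_i\to\infty$ along a subsequence, then $\nu_i$ is carried by $S$, and $\rho_i=\sum_{p\in S}\varrho(p)m_i(p)\in\Gamma_i$. This is excluded, so both $Z_i^n$ are bounded. Lemma \ref{lem:scale}(b) now gives $(Am)_i\le\mu_i$ for $m=m(p)$ and $i=1,2$. Since $m\in\cE_{\gamma(p)}$,
\[
2\sum_i\mu_im_i=\sum_im_i(Am)_i\le\sum_i\mu_im_i ,
\]
so $m(p)=0$. Thus $S=\emptyset$, and $u^n$ is bounded in $W^{2,s}(\Sigma)$. A subsequence converges uniformly and in $\cH$, and its limit solves \eqref{eq:toda}.
\end{proof}

\section{Analysis of Sublevels}\label{sec:3}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Thus each $V_i$ is bounded, and is bounded away from zero near $\pa\Sigma$. Fix $K_1,K_2\in\N_0$ and two components $C_1,C_2$ of $\pa\Sigma$.

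There is a continuous map $P:\Sigma\to\bS^1\subset\C$ whose restriction to each $C_i$ is a homeomorphism. Indeed, thicken an arc from $C_1$ to $C_2$ to a strip $[0,1]^2$ with $\{0\}\times[0,1]\subset C_1$ and $\{1\}\times[0,1]\subset C_2$. The map equal to $e^{2\pi\ii x_2}$ on the strip and to $1$ elsewhere has degree $\pm1$ on each $C_i$. A homotopy in collars of the $C_i$ turns it into $P$.

Let $E\subset\oH$ be the finite-dimensional span of the eigenfunctions on which $q$ is negative, and let $\Pi$ be the orthogonal projection onto $E$. The form $q$ is coercive on the complement $E^\perp\subset\oH$. Put $X=\C^{K_1}\times\C^{K_2}\times E^2$, and define a continuous map $M:\cH\to X$ by
\[
M(u)=\big(M_1(u),M_2(u),(\Pi u_1,\Pi u_2)\big),\qquad M_i(u)=\Big(\int_\Sigma P^k\,\frac{V_ie^{u_i}}{Z_i(u)}\Big)_{1\le k\le K_i}.
\]
Any factor of $X$ may be $\{0\}$.

\begin{proposition}\label{prop:lower}
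If $0<\rho_i<2\pi(K_i+1)$ for $i=1,2$, then $J_\rho$ is bounded below on $M^{-1}(0)$.
\end{proposition}

\begin{proof}
Let $M(u)=0$ and $f_i=V_ie^{u_i}/Z_i(u)$. Then
\[
J_\rho(u)=\Big[\mathfrak q(u)-\sum_i\rho_i\int_\Sigma f_iu_i\Big]+\sum_i\rho_i\int_\Sigma f_i\log\frac{f_i}{V_i}.
\]
Keep $f$ fixed and minimize the bracket over $u\in(E^\perp)^2$. The minimum is
\[
-\frac12\sum_{i,j}a_{ij}\rho_i\rho_j\int_\Sigma f_i\,G^+f_j,\qquad G^+=(1-\Pi)G.
\]
The kernels of $G^+$ and $G$ differ by a bounded function. Since $a_{12}<0$ and $G\ge-C$, the terms with $i\ne j$ are bounded below. Jensen's inequality for the probability densities $f_i$ now gives
\begin{equation}\label{eq:dual}
J_\rho(u)\ge-\sum_i\rho_i\int_\Sigma f_i\log\frac{V_ie^{\rho_iGf_i}}{f_i}-C\ge-\sum_i\rho_i\log\int_\Sigma V_ie^{\rho_iGf_i}-C.
\end{equation}

Because $M_i(u)=0$, for every $x_0\in\Sigma$ we have
\[
\int_\Sigma\Big|\sum_{k=0}^{K_i}\big(P\,\overline{P(x_0)}\big)^k\Big|^2f_i=K_i+1 .
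\]
The weight multiplying $f_i$ is a Fej\'er kernel, equal to $(K_i+1)^2$ at $x_0$. Fix $\theta$ with $\max_i\rho_i/(K_i+1)<\theta<2\pi$. By the uniform continuity of $P$, there is $r>0$, independent of $u$ and $x_0$, such that $\rho_i\int_{U_{2r}(x_0)}f_i\le\theta$. By \eqref{eq:green} and Lemma \ref{lem:BM}, the last integrals in \eqref{eq:dual} are bounded independently of $u$.
\end{proof}

The test functions are parametrized by $X$ itself, through the following theorem of Carath\'eodory \cite[Section 4.1]{GS}: \emph{for every $c\in\C^K\setminus\{0\}$ there is exactly one positive measure $\sigma_c$ on $\bS^1$ that is supported on at most $K$ points and satisfies $\int\zeta^k\,d\sigma_c=c_k$ for $1\le k\le K$.}

Let $\zeta_1,\dots,\zeta_l$ be the atoms of $\sigma_c$, and write, for $\zeta\in\bS^1$,
\[
\Theta_c(\zeta)=\prod_{j=1}^l|\zeta-\zeta_j|^2=\tau_0+2\Rea\sum_{k=1}^K\tau_k\zeta^k .
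\]
Here $|\tau_k|\le4^K$, and $\tau_0\ge1$ by Parseval's identity. From $\int\Theta_c\,d\sigma_c=0$ we get
\begin{equation}\label{eq:car}
2\Rea\sum_{k=1}^K\tau_kc_k=-\tau_0\,\sigma_c(\bS^1).
\end{equation}
In particular $\sigma_c(\bS^1)\le C|c|$. By weak compactness and uniqueness, $\sigma_c$ depends continuously on $c$.

Let $z=(c^1,c^2,e)\in X$ and $\lambda_i=|c^i|$. If $\lambda_i>0$, normalize $\sigma_{c^i}$ and pull it back by $P$ to a probability measure $\sigma^i$ on $C_i$. Call its support $S_i$, and put
\[
\varphi_i(x)=\log\int\Big(\frac{1+\lambda_i}{1+\lambda_id(x,y)}\Big)^4d\sigma^i(y).
\]
If $\lambda_i=0$, put $\varphi_i=0$. The map $y\mapsto d(\cdot,y)$ is continuous into $C^0\cap H^1$, since $|\nabla d(\cdot,y)|=1$ almost everywhere turns weak convergence into strong convergence. Hence $\varphi_i\in H^1$ depends continuously on $c^i$, including at $c^i=0$. We define a continuous map $\Phi:X\to\cH$ by
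\[
\psi_i=(1-\Pi)\Big(\varphi_i-\int_\Sigma\varphi_i\Big),\qquad\Phi(z)=\big(\psi_1-\tfrac12\psi_2+e_1,\ \psi_2-\tfrac12\psi_1+e_2\big).
\]

\begin{proposition}\label{prop:link}
Let $\rho_i>2\pi K_i$ for $i=1,2$, and let $L>0$. There is a compact convex neighborhood $\cD$ of $0$ in $X$ with the following properties.
\begin{itemize}
\item[(a)] $J_\rho\circ\Phi\le-L$ on $\pa\cD$.
\item[(b)] If $\xi:\cD\to\cH$ is continuous and equals $\Phi$ on $\pa\cD$, then $\xi(\cD)$ meets $M^{-1}(0)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $X=\{0\}$, take $\cD=X$ and $\pa\cD=\emptyset$. Assume from now on that $X\neq\{0\}$.

\emph{Step 1. The energy.} For $\lambda_i>0$ the definition gives
\begin{equation}\label{eq:point}
-C\le\varphi_i\le4\log^+\frac1{d(\cdot,S_i)},\qquad|\nabla\varphi_i|\le\frac{4\lambda_i}{1+\lambda_id(\cdot,S_i)}.
\end{equation}
The set $S_i$ consists of at most $K_i$ boundary points, and a ball of radius $r$ centered on $\pa\Sigma$ has area at most $\frac\pi2r^2+Cr^3$. Also $d(S_1,S_2)\ge d(C_1,C_2)>0$. Integrating \eqref{eq:point}, we find for all $z$
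\[
\int_\Sigma|\nabla\varphi_i|^2\le16\pi K_i\log(1+\lambda_i)+C,\qquad\Big|\int_\Sigma\langle\nabla\varphi_1,\nabla\varphi_2\rangle\Big|+\|\varphi_i\|_{L^2}\le C.
\]
So $\varphi_i-\psi_i$ stays in a bounded subset of $\R\oplus E$, a finite-dimensional space of smooth functions that is $q$-orthogonal to $\psi_1$ and $\psi_2$. Therefore, for some $\kappa>0$,
\begin{align*}
\mathfrak q(\Phi(z))&=\tfrac14\big(q(\psi_1,\psi_1)+q(\psi_2,\psi_2)-q(\psi_1,\psi_2)\big)+\mathfrak q(e)\\
&\le\sum_i4\pi K_i\log(1+\lambda_i)-2\kappa|e|^2+C.
\end{align*}

Fix $\delta>0$ so small that, within distance $\delta$ of $C_i$, the weight $V_i$ is bounded away from zero and $\varphi_{3-i}$ is bounded uniformly in $z$. If $\lambda_i>0$, some atom $y$ of $\sigma^i$ has mass at least $1/K_i$, and then $e^{\varphi_i}\ge(1+\lambda_i)^4/C$ on $U_{\delta/(1+\lambda_i)}(y)$. If $\lambda_i=0$, the same holds for any $y\in C_i$. Integrating over this ball gives
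\begin{equation}\label{eq:Z}
\log Z_i(\Phi(z))\ge2\log(1+\lambda_i)-C|e|-C.
\end{equation}
Altogether,
\[
J_\rho(\Phi(z))\le-\sum_i(2\rho_i-4\pi K_i)\log(1+\lambda_i)-\kappa|e|^2+C.
\]
Thus (a) holds for $\cD=\{|c^1|\le R,\ |c^2|\le R,\ |e|\le R_0\}$ whenever $R$ and $R_0$ are large. We fix such an $R_0$.

\emph{Step 2. The degree.} We claim that, if $R$ is large enough,
\begin{equation}\label{eq:bohl}
M(\Phi(z))\ne-sz\qquad\text{for all }z\in\pa\cD,\ s\ge0 .
\end{equation}
This is clear when $|e|=R_0$, since the last component of $M(\Phi(z))$ is $e$. Suppose that $|c^i|=R$, and let $f_i=V_ie^{\Phi_i(z)}/Z_i(\Phi(z))$. By \eqref{eq:point} and \eqref{eq:Z},
\[
f_i\le C(R_0)\,R^{-2}\,d(\cdot,S_i)^{-4}.
\]
The functions $\Theta_{c^i}\circ P$ are uniformly bounded and equicontinuous, and they vanish on $S_i$. Hence $\int_\Sigma(\Theta_{c^i}\circ P)f_i<1$ for large $R$, uniformly in $z$. But if $M_i(\Phi(z))=-sc^i$ with $s\ge0$, then \eqref{eq:car} gives
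\[
\int_\Sigma(\Theta_{c^i}\circ P)f_i=\tau_0\big(1+s\,\sigma_{c^i}(\bS^1)\big)\ge1 .
\]
This proves \eqref{eq:bohl}. For $\xi$ as in (b), the linear homotopy from $M\circ\xi$ to the identity thus has no zero on $\pa\cD$. So $M\circ\xi$ has Brouwer degree one, and it vanishes somewhere in $\cD$.
\end{proof}

\section{Existence of solutions}\label{sec:4}

It remains to apply Struwe's monotonicity argument \cite{St,Je}. We give the details, since $\mathfrak q$ may be indefinite.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $2\pi\N_0\subset\Gamma_i$, there are $K_i\in\N_0$ and $t_-<1<t_+$ with
\[
2\pi K_i<t_-\rho_i<t_+\rho_i<2\pi(K_i+1),\qquad i=1,2.
\]
Put
\[
B(u)=\sum_i\rho_i\Big(\log Z_i(u)-\int_\Sigma\log V_i\Big),\qquad\cJ_t=\mathfrak q-tB.
\]
Each term of $B$ is nonnegative by Jensen's inequality. So $\cJ_t$ is nonincreasing in $t$, and it differs from $J_{t\rho}$ by a constant. Apply Proposition \ref{prop:lower} to $t_+\rho$, and then Proposition \ref{prop:link} to $t_-\rho$. We obtain $L$ and $\cD$ such that, for all $t\in[t_-,t_+]$,
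\[
\bc(t):=\inf_\xi\max_{\cD}\cJ_t\circ\xi\ge-L\qquad\text{and}\qquad\cJ_t\circ\Phi\le-L-2\ \text{ on }\pa\cD.
\]
The infimum is over the maps $\xi$ of Proposition \ref{prop:link}(b), which we call admissible. The monotone function $\bc$ is differentiable almost everywhere. We show that $\cJ_t$ has a critical point whenever $\bc'(t)$ exists.

Let $\delta_n\downarrow0$, and choose admissible maps $\xi_n$ with $\max\cJ_{t-\delta_n}\circ\xi_n\le\bc(t-\delta_n)+\delta_n$. Then
\begin{equation}\label{eq:mono}
\cJ_t(u)+\delta_nB(u)\le\bc(t)+C\delta_n\qquad\text{for }u\in\xi_n(\cD).
\end{equation}
Call $u\in\xi_n(\cD)$ \emph{high} if $\cJ_t(u)\ge\bc(t)-\delta_n$. At high points \eqref{eq:mono} bounds $B(u)$, and hence also $Z_i(u)$ and $\mathfrak q(u)$ from above. Since $u_i^+\le V_ie^{u_i}+|\log V_i|$ and $u_i$ has mean zero, $u_i$ is bounded in $L^1$. So $\Pi u_i$ is bounded, and the coercivity of $q$ on $E^\perp$ gives $\|u\|\le R_1$, with $R_1$ independent of $n$.

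By Trudinger's embedding, $\nabla\cJ_t$ is Lipschitz on bounded sets and is the sum of a linear isomorphism and a compact map. Suppose that it has no zero. Then $\|\nabla\cJ_t\|\ge\kappa>0$ on the ball $\|u\|\le R_1+1$. Take a continuous function $\chi:\cH\to[0,1]$ with
\[
\chi=1\ \text{ on }\{\|u\|\le R_1\}\cap\{\cJ_t\ge\bc(t)-1\},\qquad\chi=0\ \text{ on }\{\|u\|\ge R_1+1\}\cup\{\cJ_t\le\bc(t)-2\}.
\]
For a small fixed $h>0$, the map $\Psi(u)=u-h\chi(u)\nabla\cJ_t(u)$ satisfies
\[
\cJ_t(\Psi(u))\le\cJ_t(u)-\tfrac12h\kappa^2\chi(u).
\]
It fixes $\Phi(\pa\cD)$ pointwise, so $\Psi\circ\xi_n$ is admissible. For large $n$ we have $\chi=1$ at all high points, and therefore
\[
\max_{\cD}\cJ_t\circ\Psi\circ\xi_n\le\max\big\{\bc(t)-\delta_n,\ \bc(t)+C\delta_n-\tfrac12h\kappa^2\big\}<\bc(t).
\]
This contradicts the definition of $\bc(t)$.

Thus \eqref{eq:toda} has solutions with parameters $t_n\rho$ for some sequence $t_n\to1$. By Theorem \ref{thm:cpt}, a subsequence converges to a solution with parameter $\rho$.
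\end{proof}

\end{document}
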